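\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{$\delta$-Koszul algebras with prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper addresses the question of Green and Marcos about which sequences $\delta$ are the degrees in a pure resolution of the trivial module over a graded algebra. Every such sequence is superadditive. We prove that in finite global dimension the converse holds up to a shift: for each superadditive sequence $(\sigma_0,\dots,\sigma_q)$ of increasing integers with $\sigma_0=0$, there is a connected $\delta$-Koszul algebra with $\delta=(0,1+\sigma_0,\dots,1+\sigma_q)$. In particular every finite convex sequence beginning $0,1$ occurs. We also find a new obstruction, which shows that the converse fails without the shift. The construction extends to infinite global dimension when $\sigma$ is eventually linear.
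\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns graded algebras over which the trivial module has a pure resolution.

Let $\KK$ be any field, and let $A=A_0\oplus A_1\oplus\cdots$ be a graded associative algebra. Suppose that $A_0$ is a finite product of copies of $\KK$, that $A_1$ is finite dimensional, and that $A_0$ and $A_1$ generate $A$. Consider the minimal graded projective resolution
$$\cdots\to P_2\to P_1\to P_0\to A_0\to 0 .$$
Following Green and Marcos \cite{GM}, we call $A$ \emph{$\delta$-resolution determined} if each nonzero $P_i$ is generated in a single degree $\delta_i$. We call it \emph{$\delta$-Koszul} if in addition the algebra $\Ext^*_A(A_0,A_0)$ is finitely generated. The second condition is automatic in finite global dimension. For example, the resolution
$$0\to A(-4)\to A(-3)^2\to A(-1)^2\to A\to\KK\to0$$
over a cubic Artin--Schelter regular algebra of dimension three has $\delta=(0,1,3,4)$.

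Green and Marcos ended their paper with three questions. The first two are the following.

\begin{qu}\label{qu:GM}
For which $\delta$ is there a $\delta$-resolution determined algebra? For which $\delta$ is there a $\delta$-Koszul algebra?
\end{qu}

The third asked for a uniform bound on the degrees of the generators of the Ext algebra. Cassidy \cite{Cassidy} and L\"u \cite{Lu} showed that there is none.

Previous work on Question \ref{qu:GM} has supplied special families, each depending on one or two parameters. Koszul algebras have $\delta_i=i$, and Berger's $N$-Koszul algebras \cite{Berger} have $\delta=(0,1,N,N+1,2N,\dots)$. These were generalised by the piecewise-Koszul algebras of \cite{LHL}, and by the $(D,A)$-stacked algebras of \cite{GS,LS}. Cassidy's algebras have $\delta=(0,1,\dots,m-1,m+1)$, and L\"u's continue that pattern periodically. We know of no earlier existence theorem for a general class of sequences.

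For comparison, over a polynomial ring in enough variables every increasing sequence is the degree sequence of a pure resolution of \emph{some} module \cite{EFW,ES}. In Question \ref{qu:GM} the module is fixed and the ring varies.

\subsection{An Answer up to a Shift}

We need two definitions to state our results.

\begin{defn}
A \emph{degree sequence} of length $p$, where $1\le p\le\infty$, is a strictly increasing sequence of integers $\delta=(\delta_i)_{0\le i\le p}$ with $\delta_0=0$ and $\delta_1=1$. The algebra $A$ \emph{realises} $\delta$ if $P_i$ is nonzero and generated in degree $\delta_i$ for $i\le p$, and $P_i=0$ for $i>p$.
\end{defn}

\begin{defn}
A degree sequence $\delta$ is \emph{superadditive} if $\delta_{i+j}\ge\delta_i+\delta_j$ whenever $i+j\le p$. We use the same word for any strictly increasing sequence of integers which starts at $0$ and satisfies these inequalities.
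\end{defn}

A standard argument shows that a realisable sequence is superadditive (Corollary \ref{cor:super}). Our main theorem says that a slightly stronger inequality is sufficient.

\begin{thm}\label{thm:main}
Let $\delta$ be a degree sequence of finite length $p$ such that
\begin{equation}\label{eq:main}
\delta_{i+j-1}\ \ge\ \delta_i+\delta_j-1\qquad\text{for all } i,j\ge1\text{ with } i+j\le p .
\end{equation}
Over any field, $\delta$ is realised by a connected $\delta$-Koszul algebra.

In particular, $(0,1+\sigma_0,\dots,1+\sigma_q)$ is realised for every superadditive sequence $(\sigma_0,\dots,\sigma_q)$.
\end{thm}

Thus, in finite global dimension, the degrees in the resolution of the trivial module are always superadditive, and every superadditive sequence appears as the degrees in the resolution of the shifted augmentation ideal. It is natural to ask whether the shift can be removed. Our second result shows that it cannot.

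\begin{thm}\label{thm:obstruction}
Let $\delta$ be a realisable degree sequence of length $p$, and let $a,b,c\ge1$ satisfy $a+b+c\le p$. Then
$$\delta_{a+b+c}\le\delta_{a+b}+\delta_{b+c}-\delta_b\qquad\text{or}\qquad\delta_{a+b+c}\ge\delta_a+\delta_{b+1}+\delta_c .$$
In particular the superadditive sequence $(0,1,3,4,6,8)$ is not realisable.
\end{thm}

Our construction also works in infinite global dimension.

\begin{thm}\label{thm:infinite}
Let $(\sigma_i)_{i\ge0}$ be a superadditive sequence, and suppose there is an integer $g$ such that $\sigma_i=gi$ for all large $i$. Then $(0,1+\sigma_0,1+\sigma_1,\dots)$ is realised by a connected algebra.
\end{thm}

Every finite superadditive sequence is an initial segment of such a $\sigma$: choose $g\ge\max(1,\sigma_q)$ and put $\sigma_i=gi$ for $i>q$.

These results fall short of an exact classification. We do not decide the finite sequences which pass both of our necessary conditions but fail \eqref{eq:main}, and in infinite length we obtain existence only for certain tails. Section \ref{sec:small} gives a range in which the classification is complete.

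The paper is organised in the following way. Section \ref{sec:tools} sets up notation and describes a way of enlarging an algebra so that a given module becomes its augmentation ideal. Section \ref{sec:restrictions} proves the necessary conditions, and is independent of the later sections. Section \ref{sec:purify} contains the main induction, which embeds modules in modules with pure resolutions. In Section \ref{sec:existence} we deduce Theorems \ref{thm:main} and \ref{thm:infinite}, and Section \ref{sec:small} treats small global dimension.

\section{Basic concepts and tools}\label{sec:tools}

From now on, unless we say otherwise, an \emph{algebra} is an $\NN$-graded $\KK$-algebra $A$ with $A_0=\KK$ and with finite dimensional components. It need not be generated in degree one. We write $A_+=A_{\ge1}$. A \emph{module} is a graded right module which is bounded below and has finite dimensional components. All maps and extensions have degree zero, and $A(-s)$ is free on a generator of degree $s$. A graded space \emph{lives in} a set of degrees if it is zero in all other degrees.

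For a module $M$ we set
$$T_i(M)=\Tor_i^A(M,\KK).$$
The $i$-th term of the minimal free resolution of $M$ is $T_i(M)\otimes_\KK A$, and we denote the $i$-th syzygy by $\Omega^iM$. Note that $T_i(A_+)=T_{i+1}(\KK)$.

\begin{lem}\label{lem:degrees}
The graded space $T_i(M)$ is a subquotient of $M\otimes_\KK T_i(\KK)$.
\end{lem}
\begin{proof}
Compute $T_i(M)$ from the minimal resolution of $\KK$ as a left module. Its $i$-th term is $A\otimes_\KK\Tor_i^A(\KK,\KK)$.
\end{proof}

\subsection{Extensions}

\begin{defn}
An \emph{extension} of $A$ is an algebra $A'$ which contains $A$ as a graded subalgebra and is free as a graded left $A$-module. Its \emph{relative augmentation module} is the $A'$-module
$$Q(A'/A)=A'_+/A_+A'.$$
\end{defn}

For an extension, the functor $M\mapsto M\otimes_AA'$ is exact and carries minimal free resolutions to minimal free resolutions. Hence it does not change the spaces $T_i(M)$. It also identifies $A_+\otimes_AA'$ with $A_+A'$, so that we have an exact sequence
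\begin{equation}\label{eq:Q}
0\to A_+\otimes_AA'\to A'_+\to Q(A'/A)\to0 .
\end{equation}
If $A''$ is an extension of $A'$, then it is an extension of $A$. The inclusions $A_+A''\subseteq A'_+A''\subseteq A''_+$ give an exact sequence
\begin{equation}\label{eq:QQ}
0\to Q(A'/A)\otimes_{A'}A''\to Q(A''/A)\to Q(A''/A')\to0 .
\end{equation}

\subsection{Adjoining a Module}

All of our algebras will be built by repeating one operation.

\begin{lem}\label{lem:adjoin}
Let $M$ be an $A$-module which lives in positive degrees and contains $A_+$ as a submodule. There is an extension $A[M]$ of $A$, together with an $A$-linear map $M\to A[M]_+$ which is the identity on $A_+$ and induces an isomorphism
$$M\otimes_AA[M]\cong A[M]_+ .$$
Consequently $T_i(A[M]_+)\cong T_i(M)$ for all $i$, and $Q(A[M]/A)\cong(M/A_+)\otimes_AA[M]$.
\end{lem}
\begin{proof}
Let $A[M]$ be the quotient of the tensor algebra on the graded vector space $M$ by the relations
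$$m\otimes a=ma\qquad(m\in M,\ a\in A_+).$$
The natural map $A\to A[M]$ is a homomorphism of algebras, and $M\to A[M]$ is $A$-linear.

Choose a graded vector space decomposition $M=A_+\oplus W$ and homogeneous bases of the two summands. Regard the relations, for basis elements $m$ and $a$, as reductions $m\otimes a\mapsto ma$. These shorten words, so reduction terminates. The only ambiguities are the words $m\otimes a\otimes b$ with $a,b\in A_+$, and they are resolvable because $(ma)b=m(ab)$. By Bergman's diamond lemma \cite[Theorem 1.2]{Bergman78}, the irreducible words form a basis of $A[M]$.

A word is irreducible exactly when all of its letters after the first lie in $W$. Writing $\KK\langle W\rangle$ for the tensor algebra on $W$, we find that multiplication gives bijections
$$A\otimes_\KK\KK\langle W\rangle\to A[M]\qquad\text{and}\qquad M\otimes_\KK\KK\langle W\rangle\to A[M]_+ .$$
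The first shows that $A[M]$ is an extension of $A$, and identifies $M\otimes_AA[M]$ with $M\otimes_\KK\KK\langle W\rangle$. The second then gives the required isomorphism.
\end{proof}

\begin{ex}
Let $w\in A_d$ with $d\ge1$, and let $N=(A/wA)(-1)$. Then $A[A_+\oplus N]$ is obtained from $A$ by adjoining a generator $y$ of degree one and the relation $yw=0$. In general, $A[A_+\oplus N]$ contains $N\otimes_AA[A_+\oplus N]$ as a right ideal.
\end{ex}

\begin{ex}
Let $A=\KK\langle x,u\rangle$ with $\deg x=2$ and $\deg u=1$. Embed $A_+=xA\oplus uA$ in the free module $M=vA\oplus uA$, where $\deg v=1$, by sending $x$ to $vu$. Then $A[M]=\KK\langle u,v\rangle$. The generator of degree two has become a product.
\end{ex}

\begin{rem}
The split case $M=A_+\oplus N$ is a connected version of the familiar one-point extension, and is in the spirit of Bergman's universal constructions \cite{Bergman74}. Building a larger algebra around a given one in order to control its homology is also an established technique in the study of Hilbert series; see for example Anick \cite{Anick}. We will need the non-split case in an essential way.
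\end{rem}

We will twice use the following variant. Suppose that $A'$ is an extension of $A$, and that $M$ is an $A'$-module which lives in positive degrees and contains $A_+\otimes_AA'$. Let $\widetilde M$ be the pushout of the inclusions of $A_+\otimes_AA'$ in $M$ and in $A'_+$. There are exact sequences
\begin{equation}\label{eq:push1}
0\to A'_+\to\widetilde M\to M/(A_+\otimes_AA')\to0,
\end{equation}
\begin{equation}\label{eq:push2}
0\to M\to\widetilde M\to Q(A'/A)\to0 .
\end{equation}
In particular we may form $A'[\widetilde M]$.

\section{Restrictions on Degree Sequences}\label{sec:restrictions}

In this section $A$ is any algebra as in Section \ref{sec:intro} which realises $\delta$, so $A_0$ may be a product of copies of $\KK$. Here $T_i(M)$ means $\Tor_i^A(M,A_0)$. Lemma \ref{lem:degrees} holds with $A_0$ in place of $\KK$, by the same proof. Thus, for $l\le p$, we have the following.
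\begin{quote}
$(*)$\quad If $M$ lives in degrees $\ge s$, then $T_l(M)$ lives in degrees $\ge s+\delta_l$. If $M$ lives in degrees $\le t$, then $T_l(M)$ lives in degrees $\le t+\delta_l$.
\end{quote}

\begin{cor}\label{cor:super}
A realisable degree sequence is superadditive.
\end{cor}
\begin{proof}
The module $\Omega^iA_0$ lives in degrees $\ge\delta_i$. For $i+j\le p$, the space $T_j(\Omega^iA_0)=T_{i+j}(A_0)$ is nonzero in degree $\delta_{i+j}$. Now apply $(*)$.
\end{proof}

The next obstruction comes from truncating a syzygy module before taking further syzygies.

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Put $t=\delta_{a+b}-\delta_b$ and assume that $\delta_{a+b+c}>t+\delta_{b+c}$. Let
$$X=\Omega^aA_0,\qquad Y=X_{>t},\qquad Z=X/Y .$$
The module $Z$ lives in degrees between $\delta_a$ and $t$.

By $(*)$, the space $T_{b+c}(Z)$ is zero in degree $\delta_{a+b+c}$, whereas $T_{b+c}(X)$ is nonzero in that degree. The long exact sequence shows that $T_{b+c}(Y)$ is nonzero in degree $\delta_{a+b+c}$.

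Again by $(*)$, the space $T_b(Y)$ lives in degrees greater than $t+\delta_b=\delta_{a+b}$. Since $T_b(X)$ lives in degree $\delta_{a+b}$, the map $T_b(Y)\to T_b(X)$ is zero. So $T_b(Y)$ is a quotient of $T_{b+1}(Z)$, which lives in degrees $\ge\delta_a+\delta_{b+1}$. Hence $\Omega^bY$ lives in degrees $\ge\delta_a+\delta_{b+1}$. It follows that $T_{b+c}(Y)=T_c(\Omega^bY)$ lives in degrees $\ge\delta_a+\delta_{b+1}+\delta_c$. This gives the second inequality of the theorem.

For the sequence $(0,1,3,4,6,8)$, take $a=c=2$ and $b=1$. The two alternatives read $8\le7$ and $8\ge9$.
\end{proof}

\begin{ex}
More generally, suppose that a realisable sequence begins $(0,1,N,N+1,2N,m)$. Then either $m=2N+1$, as for an $N$-Koszul algebra, or $m\ge3N$. Superadditivity alone would allow every $m\ge2N+1$.
\end{ex}

\section{Embedding Modules in Pure Modules}\label{sec:purify}

We return to connected algebras. Throughout this section we fix a function $\eps:\NN\to\NN\cup\{\infty\}$ such that
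\begin{equation}\label{eq:eps}
\eps(0)=0,\qquad\eps(1)\ge1,\qquad\eps(i+j)\ge\eps(i)+\eps(j)\quad\text{for all }i,j .
\end{equation}
We write $s_i=1+\eps(i)$ for $i\ge0$, and $s_{-1}=0$. Thus $s_{i-1}<s_i$ whenever $s_{i-1}$ is finite. A space which lives in degrees $\ge\infty$ is zero.

\subsection{Defining Pure Extensions}

\begin{defn}\label{def:pure}
Let $M$ be a module and let $D\ge0$.
\begin{enumerate}
\item $M$ is \emph{bounded} if $T_i(M)$ lives in degrees $\ge s_i$ for every $i$.
\item $M$ is \emph{pure through degree $D$} if it is bounded, and $T_i(M)_d=0$ whenever $s_i<d\le D$.
\item $M$ is \emph{pure} if it is pure through every degree.
\item $M$ has \emph{height at most $D$} if $T_i(M)$ lives in degrees $\le D$ for every $i$.
\end{enumerate}
We say that an algebra $A$ is pure, or pure through degree $D$, if the module $A_+$ is.
\end{defn}

Each of the four properties is preserved by $-\otimes_AA'$ for any extension $A'$. Each also passes from the two ends of a short exact sequence to its middle term.

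\begin{defn}
An extension $A'$ of $A$ is a \emph{$D$-extension} if $Q(A'/A)$ is pure and has height at most $D$.
\end{defn}

\begin{lem}\label{lem:Dext}
Let $A'$ be a $D$-extension of $A$.
\begin{enumerate}
\item A $D$-extension of $A'$ is a $D$-extension of $A$.
\item If $A$ is pure through some degree $d$, then so is $A'$.
\item We have $T_i(A'_+)_d\cong T_i(A_+)_d$ for all $i$ and all $d>D$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{eq:QQ}, and parts (2) and (3) follow from \eqref{eq:Q}.
\end{proof}

Our arguments pass through finite chains of extensions. When we say ``after a $D$-extension'', we mean that the algebra is replaced by a $D$-extension, and that all modules and maps are tensored up to it and keep their names.

The main result of this section has two parts, which we prove together.

\begin{thm}\label{thm:purify}
The following statements hold.
\begin{enumerate}
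\item[$\mathbf P(D)$] Let $D\ge1$, let $A$ be pure through degree $D-1$, and let $N$ be a bounded module. After a $(D-1)$-extension, $N$ embeds in a module $M$ such that $M$ is pure through degree $D$ and $M/N$ has height at most $D$.
\item[$\mathbf E(D)$] Let $D\ge0$, let $A$ be pure through degree $D$, and let
$$0\to F\to E\to C\to0$$
be exact, where $F$ is a free module generated in degree $0$ (possibly $F=0$) and $C$ is bounded of height at most $D$. After a $D$-extension, $E$ embeds in a free module generated in degree $0$.
\end{enumerate}
\end{thm}

The idea is as follows. To make $N$ pure, we rebuild its resolution from right to left in the homological degree, starting at a high syzygy. At each step we must embed a certain module in a free module whose generators have the correct degree. This is an instance of $\mathbf E$. As those generators have positive degree, the instance has smaller height once it is shifted down to degree $0$.

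\subsection{From Free Modules to Pure Modules}

\begin{prop}\label{prop:EP}
For $D\ge1$, the statement $\mathbf E(D-1)$ implies $\mathbf P(D)$.
\end{prop}
\begin{proof}
Let $P_\bullet$ be the minimal free resolution of $N$, and put $N_i=\Omega^iN$. Let $k$ be the least index with $s_k\ge D$. For $i=k,k-1,\dots,0$ we construct, after a $(D-1)$-extension, an exact sequence
$$0\to N_i\to M_i\to C_i\to0$$
with the following two properties for every $j\ge0$.
\begin{enumerate}
\item[(a)] If $T_j(M_i)_d\ne0$, then $d=s_{i+j}$ or $d>\max(D,s_{i+j})$.
\item[(b)] If $T_j(C_i)_d\ne0$, then $s_{i+j-1}<d\le D$.
\end{enumerate}
The case $i=0$ is the required statement. By Lemma \ref{lem:Dext}, the algebra stays pure through degree $D-1$ during the construction.

We start with $M_k=N_k$ and $C_k=0$. Property (a) holds because $N$ is bounded and $s_{k+j}\ge D$.

Now let $0\le i<k$, so that $s_i<D$, and suppose that $M_{i+1}$ has been constructed. Write
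$$P_i=G\oplus L\oplus H,$$
where $G$, $L$ and $H$ are free, and are generated respectively in degree $s_i$, in degrees $d$ with $s_i<d\le D$, and in degrees $>D$. Let $E$ be the pushout of the inclusions of $N_{i+1}$ in $P_i$ and in $M_{i+1}$. We have exact sequences
$$0\to M_{i+1}\to E\to N_i\to0\qquad\text{and}\qquad0\to P_i\to E\to C_{i+1}\to0 .$$

By (b), the module $\Omega^1C_{i+1}$ is generated in degrees $\le D$. It therefore has no nonzero map to $H$, and so every extension of $C_{i+1}$ by $H$ splits. Thus the projection $P_i\to H$ extends to $E$. If $E^\circ$ is the kernel of the extended map, then $E=E^\circ\oplus H$. Moreover $X=E^\circ/G$ lies in an exact sequence
$$0\to L\to X\to C_{i+1}\to0 .$$
It follows from this sequence and (b) that
\begin{equation}\label{eq:X}
T_j(X)_d\ne0\quad\Longrightarrow\quad s_{i+j}<d\le D .
\end{equation}

By \eqref{eq:eps} we have $s_{i+j}+1\ge s_i+s_j$. Hence the shifted module $X(s_i)$ is bounded, and its height is at most $D-s_i\le D-1$. We may therefore apply $\mathbf E(D-1)$ to the sequence
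$$0\to G(s_i)\to E^\circ(s_i)\to X(s_i)\to0 .$$
After a $(D-1)$-extension, $E^\circ$ embeds in a free module $G'$ generated in degree $s_i$. We now have inclusions $M_{i+1}\subseteq E\subseteq G'\oplus H$, and we define
$$M_i=(G'\oplus H)/M_{i+1},\qquad C_i=(G'\oplus H)/E=G'/E^\circ .$$
Since $N_i=E/M_{i+1}$, these fit into an exact sequence of the required form.

A free resolution of $M_i$ is obtained by splicing $G'\oplus H$ onto the minimal resolution of $M_{i+1}$. This proves (a).

For (b), note that $G\to G'$ is an injection between free modules generated in the same degree $s_i$. So $G'/G$ is again free and generated in degree $s_i$. From the exact sequence
$$0\to X\to G'/G\to C_i\to0$$
we see that $T_0(C_i)$ lives in degree $s_i$, and that $T_j(C_i)$ embeds in $T_{j-1}(X)$ for $j\ge1$. Property (b) now follows from \eqref{eq:X} and the inequalities $s_{i-1}<s_i<D$.
\end{proof}

\subsection{From Pure Modules to Free Modules}

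We first show that the sequence in $\mathbf E(D)$ can be made to split.

\begin{lem}\label{lem:split}
Assume $\mathbf P(D)$. Let $A$ be pure through degree $D$, and let $C$ be bounded of height at most $D$. Every exact sequence $0\to A\to E\to C\to0$ splits after a $D$-extension.
\end{lem}
\begin{proof}
Put $N=E_{\ge1}$. As $C$ lives in positive degrees, we have $E=A+N$ and $A\cap N=A_+$, and there is an exact sequence
$$0\to A_+\to N\to C\to0 .$$
So $N$ is bounded. By $\mathbf P(D)$, there are a $(D-1)$-extension $A'$ and inclusions
$$A_+\otimes_AA'\ \subseteq\ N\otimes_AA'\ \subseteq\ M,$$
where $M$ is pure through degree $D$ and $M/(N\otimes_AA')$ has height at most $D$. Let $X=M/(A_+\otimes_AA')$. It is an extension of two modules of height at most $D$, so it too has height at most $D$.

We claim that $X$ is pure. Suppose that $T_i(X)_d\ne0$, so that $d\le D$. The long exact sequence shows that $T_i(M)_d\ne0$, or else $i\ge1$ and $T_{i-1}(A_+)_d\ne0$. Both $M$ and $A_+$ are pure through degree $D$, so $d=s_i$ in the first case and $d=s_{i-1}$ in the second. However, $X$ lives in positive degrees, and for $i\ge1$ the space $\Tor_i^{A'}(\KK,\KK)=T_{i-1}(A'_+)$ lives in degrees $\ge s_{i-1}$. Lemma \ref{lem:degrees} therefore gives $d>s_{i-1}$. This excludes the second case and proves the claim.

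Let $\widetilde M$ be the pushout in \eqref{eq:push1}, and put $A''=A'[\widetilde M]$. By Lemma \ref{lem:adjoin} we have $Q(A''/A')\cong X\otimes_{A'}A''$. So $A''$ is a $D$-extension of $A'$, and hence of $A$. The composite
$$N\to M\to\widetilde M\to A''_+$$
is $A$-linear and agrees with the inclusion $A\subseteq A''$ on $A_+=A\cap N$. The two maps therefore combine to give an $A$-linear map $E\to A''$ which sends $1$ to $1$. The induced map $E\otimes_AA''\to A''$ is the required retraction.
\end{proof}

\begin{prop}\label{prop:PE}
For $D\ge1$, the statement $\mathbf P(D)$ implies $\mathbf E(D)$.
\end{prop}
\begin{proof}
The free module $F$ has finite rank $r$, so the class of the given sequence has $r$ components, each an extension of $C$ by $A$. We apply Lemma \ref{lem:split} to these in turn. After a $D$-extension they all split, and $E\cong F\oplus C$.

It remains to embed $C$. By $\mathbf P(D)$, after a further extension we have $C\subseteq M$, where $M$ is pure through degree $D$ and $M/C$ has height at most $D$. Then $M$ has height at most $D$, so $M$ is pure. Hence $A'=A[A_+\oplus M]$ is a $D$-extension of the current algebra $A$, and
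$$C\otimes_AA'\subseteq M\otimes_AA'\subseteq A'.\qedhere$$
\end{proof}

\subsection{Proving Theorem \ref{thm:purify}}

\begin{proof}[Proof of Theorem \ref{thm:purify}]
A bounded module of height at most $0$ has $T_0=0$, so it is zero. Thus $\mathbf E(0)$ holds. Propositions \ref{prop:EP} and \ref{prop:PE} give the chain of implications
$$\mathbf E(0)\Rightarrow\mathbf P(1)\Rightarrow\mathbf E(1)\Rightarrow\mathbf P(2)\Rightarrow\cdots .\qedhere$$
\end{proof}

\section{Pure Resolutions with Prescribed Degrees}\label{sec:existence}

\subsection{Proving Theorem \ref{thm:main}}

We build a module whose resolution has the desired degrees one term at a time, starting from the last term. We then adjoin it to the augmentation ideal.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p=1$ we may take $\KK[x]$, so assume that $p\ge2$. Since $\delta$ is strictly increasing, \eqref{eq:main} gives
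\begin{equation}\label{eq:sup}
\delta_{i+j}\ge\delta_{i+j-1}+1\ge\delta_i+\delta_j\qquad(i,j\ge1,\ i+j\le p).
\end{equation}
Define $\eps(i)=\delta_{i+1}-1$ for $0\le i\le p-2$, and $\eps(i)=\infty$ for $i\ge p-1$. For $i+j\le p-2$, the inequality $\eps(i+j)\ge\eps(i)+\eps(j)$ is \eqref{eq:main} for the pair $(i+1,j+1)$. So $\eps$ satisfies \eqref{eq:eps}, and $s_j=\delta_{j+1}$ for $0\le j\le p-2$.

For $i=p,p-1,\dots,1$ we construct a pure algebra $A$ and an $A$-module $N_i$ with the following property: $T_j(N_i)$ is nonzero and lives in degree $\delta_{i+j}$ for $0\le j\le p-i$, and it is zero for $j>p-i$. For $i=p$ we take $A=\KK$ and $N_p=A(-\delta_p)$.

Suppose that $N_i$ has been constructed, where $i\ge2$. For $0\le j\le p-i$ we have $j\le p-2$, and \eqref{eq:sup} gives
$$\delta_{i+j}\ge\delta_{i-1}+\delta_{j+1}=\delta_{i-1}+s_j .$$
Thus $N_i(\delta_{i-1})$ is bounded, of height at most $\delta_p$. Apply $\mathbf E(\delta_p)$ to it, with $F=0$. After an extension, which leaves the algebra pure, $N_i$ embeds in a free module $G$ generated in degree $\delta_{i-1}$. Since $N_i$ is nonzero and lives in degrees $>\delta_{i-1}$, we have $G\ne0$ and $N_i\subseteq GA_+$. So $N_{i-1}=G/N_i$ has first syzygy $N_i$, and it has the required property.

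Finally, let $R=A[A_+\oplus N_1]$. By Lemma \ref{lem:adjoin}, for $i\ge1$ we have
$$\Tor_i^R(\KK,\KK)\cong T_{i-1}(A_+)\oplus T_{i-1}(N_1).$$
This is nonzero and lives in degree $\delta_i$ when $i\le p$, and it is zero when $i>p$. In particular $R$ is generated by the finite dimensional space $R_1$, and it realises $\delta$. Its Ext algebra is finite dimensional, so $R$ is $\delta$-Koszul.

For the last statement of the theorem, put $\delta_i=1+\sigma_{i-1}$ for $1\le i\le q+1$. Then \eqref{eq:main} reads $\sigma_{i+j-2}\ge\sigma_{i-1}+\sigma_{j-1}$, which holds by hypothesis.
\end{proof}

\begin{cor}\label{cor:convex}
A degree sequence of finite length is realisable if its gaps $\delta_i-\delta_{i-1}$ are weakly increasing.
\end{cor}
\begin{proof}
Each of $\delta_{i+j-1}-\delta_j$ and $\delta_i-\delta_1$ is a sum of $i-1$ consecutive gaps, and the gaps in the first sum start no earlier. So \eqref{eq:main} holds.
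\end{proof}

\subsection{Proving Theorem \ref{thm:infinite}}

The same induction can be applied to the augmentation ideal itself. It shows that finitely many degrees which are too large can always be corrected.

\begin{thm}\label{thm:embed}
Let $\eps$ satisfy \eqref{eq:eps}, and let $B$ be an algebra such that $B_+$ is bounded. Suppose there is a $D$ such that $T_i(B_+)_d=0$ whenever $d>\max(D,s_i)$. Then $B$ has a pure extension $R$. Moreover $\Tor_i^R(\KK,\KK)\ne0$ whenever $\Tor_i^B(\KK,\KK)\ne0$.
\end{thm}
\begin{proof}
We show by induction on $e\ge0$ that $B$ has an extension $A$ which is pure through degree $e$ and satisfies $T_i(A_+)_d\cong T_i(B_+)_d$ for all $i$ and all $d>e$. For $e=0$ we take $A=B$.

Let $e\ge1$, and suppose that $A$ has these properties for $e-1$. Apply $\mathbf P(e)$ to the module $A_+$. This gives an $(e-1)$-extension $A'$ and an inclusion $A_+\otimes_AA'\subseteq M$, where $M$ is pure through degree $e$ and the cokernel has height at most $e$. Form the pushout $\widetilde M$. By \eqref{eq:push2}, it is pure through degree $e$. By \eqref{eq:push1} and Lemma \ref{lem:Dext}(3), we have $T_i(\widetilde M)_d\cong T_i(A_+)_d$ for $d>e$. Lemma \ref{lem:adjoin} now shows that $A'[\widetilde M]$ has the required properties for $e$.

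The algebra $R$ obtained for $e=D$ is pure. Finally, $T_i(\KK\otimes_BR)\cong\Tor_i^B(\KK,\KK)$. If this is nonzero, then $\Tor_i^R(\KK,\KK)\ne0$ by Lemma \ref{lem:degrees}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Put $\eps(i)=\sigma_i$. For large $k$ we have $k\sigma_i\le\sigma_{ki}=gki$, so $\sigma_i\le gi$ for every $i$. If $g=1$, then $\sigma_i=i$ for all $i$, and we may take $\KK[x]/(x^2)$.

If $g\ge2$, let
$$B=\KK\langle x,y\rangle/(xyx),\qquad\deg x=1,\quad\deg y=g-1 .$$
The words not containing $xyx$ form a basis of $B$. Using this basis we see that $B_+=xB\oplus yB$, that $yB$ is free, and that $x$ and $yx$ both have right annihilator $yxB$. Hence $xB$ has the minimal resolution
$$\cdots\xrightarrow{\ yx\ }B(-1-2g)\xrightarrow{\ yx\ }B(-1-g)\xrightarrow{\ yx\ }B(-1).$$
So $T_i(B_+)$ is nonzero for every $i$, and it lives in degree $1+gi$, apart from the class of $y$ in $T_0(B_+)$. Thus $B_+$ is bounded, and it has only finitely many classes outside the degrees $s_i$. The algebra $R$ given by Theorem \ref{thm:embed} realises $(0,1+\sigma_0,1+\sigma_1,\dots)$.
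\end{proof}

The linear case of Theorem \ref{thm:embed} may be of independent interest.

\begin{cor}
Let $B$ be a connected graded algebra of finite global dimension $p\ge1$, and suppose that each $\Tor_i^B(\KK,\KK)$ is finite dimensional. Then $B$ is a graded subalgebra of a Koszul algebra of global dimension $p$ which is free as a left $B$-module.
\end{cor}
\begin{proof}
Take $\eps(i)=i$ for $i<p$ and $\eps(i)=\infty$ for $i\ge p$. By minimality of the resolution, $\Tor_{i+1}^B(\KK,\KK)$ lives in degrees $\ge i+1$, so $B_+$ is bounded. Now apply Theorem \ref{thm:embed}.
\end{proof}

\section{Degree sequences in small global dimension}\label{sec:small}

We finish with a range in which Question \ref{qu:GM} has an exact answer. Cassidy's algebras \cite{Cassidy} have resolutions which are linear until the last step, and then jump by one extra degree. In fact, roughly the whole second half of the resolution can be prescribed freely.

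\begin{cor}\label{cor:half}
Let $m\ge1$. Every degree sequence of length $p\le2m+1$ with $\delta_i=i$ for $i\le m$ is realised by a connected $\delta$-Koszul algebra. The bound $2m+1$ cannot be increased.
\end{cor}
\begin{proof}
If $i+j\le2m+1$, then by symmetry we may assume that $i\le m$. In that case
$$\delta_{i+j-1}\ge\delta_j+i-1=\delta_i+\delta_j-1,$$
so Theorem \ref{thm:main} applies. On the other hand, the sequence $(0,1,\dots,m,m+2,m+3,\dots,2m+3)$ has length $2m+2$ and satisfies $\delta_{2m+2}<2\delta_{m+1}$. It is not realisable, by Corollary \ref{cor:super}.
\end{proof}

The table below lists what Theorem \ref{thm:main} gives for short degree sequences. In each row, every degree sequence satisfying the stated condition is realised over every field.

\begin{center}
\begin{tabular}{c|c|c}
Length & Relations & Sufficient condition\\
\hline
$p\le3$ & any degree & none\\
$p=4$ & any degree & $\delta_3\ge2\delta_2-1$\\
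$p=5$ & any degree & $\delta_3\ge2\delta_2-1$ and $\delta_4\ge\delta_2+\delta_3-1$\\
$p\le5$ & quadratic & none\\
$p=6$ & quadratic & $\delta_5\ge2\delta_3-1$
\end{tabular}
\end{center}

Condition \eqref{eq:main} is not necessary, because it fails for the $N$-Koszul sequence $(0,1,N,N+1,2N)$ when $N\ge3$. Together with Theorem \ref{thm:obstruction}, this shows that the finite realisable sequences form a class which lies strictly between the sequences satisfying \eqref{eq:main} and the superadditive sequences.

\end{document}
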